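\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fB}{\mathfrak{B}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title{The ample cone of moduli spaces of sheaves in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

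\begin{abstract}
Let $(X,H)$ be a smooth polarized complex projective variety of dimension $n\geq 2$, and let $M(P)$ be the moduli space of Gieseker semistable sheaves with Hilbert polynomial $P$. Assume that the rank and degree are coprime and that the lower coefficients of $P$ are sufficiently negative. We determine which of the determinant classes built from $H$ are ample on $M(P)$. They form a simplicial cone of dimension $n$, dual to $n$ rational curves of extensions. On $\PP^n$ every determinant class is built from $H$, and we give a formula for the cone. On $\PP^3$ it holds whenever $c_2\geq K$ and $c_3\leq c_2^2-Kc_2$, with $K$ depending on the rank and degree. The case of surfaces is due to Coskun and Huizenga, who used Bridgeland stability. Our proof uses Harder--Narasimhan filtrations of direct images on a test curve.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

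\section{Introduction}

Let $X$ be a smooth connected complex projective variety of dimension $n\geq 2$ with a very ample divisor $H$. Gieseker semistable sheaves on $X$ with Hilbert polynomial $P$ have a projective moduli scheme $M(P)$. In this paper, we decide which of the determinant classes built from $H$ are ample on $M(P)$, provided that the rank and degree are coprime and $P$ is sufficiently negative.

The ample cone is the interior of the nef cone, which consists of the classes having nonnegative degree on all curves. To compute it, one needs inequalities that hold on every curve, together with curves on which they are sharp. When $n\geq 3$, the scheme $M(P)$ typically has many components, and these have not been classified. We will not need to classify them.

Let $V$ be the space of real polynomials of degree at most $n$, ordered by their values at large integers. A flat family $\cE$ of sheaves in $M(P)$ over a smooth projective curve $C$ has a class $\gamma_\cE\in V$, given by
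$$\gamma_\cE(k)=\deg R\pi_*\cE(k),\qquad \pi:X\times C\to C.$$
Twisting $\cE$ by a line bundle on $C$ changes $\gamma_\cE$ by a multiple of $P$. Let $P^\perp$ be the $n$-dimensional space of linear functionals on $V$ that vanish on $P$. The determinant construction \cite[\S 8.1]{HL} gives a linear map
$$\lambda:P^\perp\to N^1(M(P)),\qquad \lambda(\theta)\cdot C=\theta(\gamma_\cE).$$
Its image contains the ample class produced by the GIT construction of $M(P)$. If $H$ generates the even rational cohomology of $X$, as it does on $\PP^n$, then the image contains all determinant classes.

We now state our results. Put $\deg E=c_1(E)\cdot H^{n-1}$, and let $u>0$ generate the group of degrees of line bundles. Throughout the paper, $P$ has rank $r\geq 2$ and degree $d$, where
$$\gcd(r,d/u)=1.$$
Set $\mu=d/r$ and $p=P/r$. By a \emph{stable sheaf} we mean a $\mu$-stable torsion-free sheaf of rank $r$ and degree $d$. By coprimality, all sheaves in $M(P)$ are stable. Let $\chi_i$ be the Euler characteristic of the restriction of such a sheaf to a general $i$-dimensional linear section of $X$. The integers $\chi_0,\dots,\chi_n$ are coordinates for $P$, and the first two are fixed by $r$ and $d$. A statement holds for \emph{sufficiently negative} $P$ if it holds whenever each $\chi_i$ with $i\geq 2$ is less than a suitable function of $\chi_0,\dots,\chi_{i-1}$. On $\PP^2$, this means that the discriminant is large.

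For $1\leq j\leq n$, the \emph{$j$th extremal polynomial} $p_j$ is defined by the following properties:
\begin{itemize}
\item $p_j=P_F/\rk F$ for a nonzero subsheaf $F$ of a sheaf in $M(P)$,
\item the polynomial $p-p_j$ has degree $n-j$,
\item $p_j$ is as large as possible subject to these two conditions.
\end{itemize}
The polynomials $p,p_1,\dots,p_n$ form a basis of $V$.

\begin{theorem}\label{thm-main}
Suppose that $P$ is sufficiently negative and $M(P)$ is nonempty. For $\theta\in P^\perp$, the class $\lambda(\theta)$ is ample if and only if
$$\theta(p_j)>0\quad\text{for } j=1,\dots,n.$$
It is nef if and only if $\theta(p_j)\geq 0$ for all $j$.
\end{theorem}

On projective space, we can describe both the cone and a much larger range of $P$. Let $\mu'$ be the largest slope less than $\mu$ of a sheaf of rank less than $r$. Let $q$ be the largest reduced Hilbert polynomial of a $\mu$-semistable sheaf of slope $\mu'$ and rank less than $r$. For $X=\PP^n$, let $\Pi_1$ be the largest Hilbert polynomial of a subsheaf of rank $r$ and degree $d-1$ of a stable sheaf. Then $q$ and $\Pi_1$ depend only on $(n,r,d)$. There are unique integers $g_1,\dots,g_{n-1}$ such that the polynomials
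\begin{equation}\label{eq-gotzmann}
\Pi_j(k)=\Pi_1(k)+\sum_{i=1}^{j-1}\binom{k-g_i+n-i}{n-i}\qquad (1\leq j\leq n)
\end{equation}
satisfy $\Pi_n=P-1$.

\begin{theorem}\label{thm-Pn}
Let $X=\PP^n$ with its hyperplane class, and let $P$ be integer-valued. There is a constant $K=K(n,r,d)$ with the following property. If
$$g_1\geq K\qquad\text{and}\qquad g_j\geq Kg_1\cdots g_{j-1}\quad (1<j<n),$$
then $M(P)$ is nonempty, and $\lambda(\theta)$ is ample if and only if $\theta$ is positive on
$$\max(rq,\Pi_1),\ \Pi_2,\ \dots,\ \Pi_n.$$
\end{theorem}

On $\PP^3$, after enlarging $K$, the hypothesis follows from $c_2\geq K$ and $c_3\leq c_2^2-Kc_2$. All stable sheaves satisfy $c_3\leq c_2^2+O(c_2)$, so only a strip along the boundary is omitted (Remark \ref{rem-P3}). For example, suppose $c_1=1$. In this range, $\lambda(\theta)$ is ample exactly when $\theta$ is positive on the Hilbert polynomial of $\OO_{\PP^3}$ and negative on those of a point and of
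$$\OO_\ell\left(1-c_2-\tfrac12(c_2^2-c_3)\right),$$
where $\ell$ is a line (Example \ref{ex-degreeOne}).

Theorem \ref{thm-main} combines two statements. The first supplies the curves.

\begin{theorem}\label{thm-curves}
Let $P$ be as in Theorem \ref{thm-main}. For each $j$, there is a family over $\PP^1$ of extensions
$$0\to F\to E\to Q\to 0,\qquad E\in M(P),$$
with $F$ and $Q$ fixed and $P_F/\rk F=p_j$. Its class is $P_F$ modulo $P$.
\end{theorem}

The second supplies the inequalities.

\begin{theorem}\label{thm-positivity}
Let $P$ be as in Theorem \ref{thm-main}. Every flat family $\cE$ of sheaves in $M(P)$ over a smooth projective curve satisfies
$$\gamma_\cE\in\R P+\R_{\geq0}\,p_1+\dots+\R_{\geq0}\,p_n.$$
\end{theorem}

To prove Theorem \ref{thm-positivity}, we restrict $\cE(k)$ to a flag of linear sections of $X$ and push forward to $C$. We then bound the sum of the positive Harder--Narasimhan slopes of a suitable twist of these bundles. This sum is subadditive in exact sequences. A bound for one value of $k$ therefore propagates to all larger $k$, once the corresponding bound is known in one dimension less. Each step up the flag yields one of the $n$ inequalities. The main technical result, Proposition \ref{prop-base}, finds a value of $k$ at which each step can start without any loss.

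On $\PP^2$, the ample cone was computed in special cases by Str\o mme \cite{St} and Yoshioka \cite{Y}. Coskun and Huizenga \cite{CH1} treated coprime characters of large discriminant, and Li and Zhao \cite{LZ} removed the assumption on the discriminant. Coskun and Huizenga extended their theorem to all surfaces in \cite{CH2}. See also \cite{BM2} for K3 surfaces and \cite{Betal} for Hilbert schemes of points. For $n=2$, our $p_1$ corresponds to the extremal character of \cite{CH1,CH2}, and those papers are the model for our statements. They obtain nef classes from the Positivity Lemma of Bayer and Macr\`i \cite{BM1}. In higher dimensions, the class dual to the face spanned by $p_2,\dots,p_n$ is the one used by Greb and Toma \cite{GT}, and particular Hilbert schemes of space curves have been studied by wall-crossing, as in \cite{GLS}. Stability conditions now exist on all smooth projective varieties \cite{Li}, and their large volume limit is studied in \cite{Xu}. We know of no earlier computation of the cone for sheaves of arbitrary rank in dimension at least three.

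Three limitations should be noted. We compute the intersection of the ample cone with the image of $\lambda$, and we do not determine $N^1(M(P))$. We assume coprimality, which \cite{CH2} does not require on surfaces. Finally, we do not make the constants explicit.

\subsection*{Organization of the paper}
In \S\ref{sec-prelim}, we collect facts about linear sections and about bundles on curves. In \S\ref{sec-extremal}, we introduce the candidates for the extremal polynomials. In \S\ref{sec-curves}, we construct curves of extensions and prove Theorem \ref{thm-curves}. In \S\ref{sec-hilbert}, we bound the Hilbert functions of linear sections of stable sheaves. In \S\ref{sec-ample}, we prove Theorem \ref{thm-positivity} and then Theorems \ref{thm-main} and \ref{thm-Pn}.

\section{Preliminaries}\label{sec-prelim}

In this section, we fix notation and recall some standard estimates. All constants may depend on $(X,H,r,d)$. We write $u_j$ for the smallest degree of a subvariety of codimension $j$ in $X$. Thus $u_j\leq H^n$ and $u_n=1$.

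\subsection{Linear sections}
For $R\in V$, put
$$\nabla R(k)=R(k)-R(k-1),\qquad R^{(m)}=\nabla^{n-m}R,\qquad \chi_m(R)=R^{(m)}(0).$$
Knowing $R^{(m)}$ is the same as knowing $\chi_0(R),\dots,\chi_m(R)$. The order on $V$ is the lexicographic order in these coordinates.

Embed $X$ by $|H|$, and let $S_1$ be the space of linear forms. Let $X_0\subset\dots\subset X_n=X$ be a flag of linear sections with $\dim X_m=m$. We always take it very general with respect to the countably many sheaves under discussion. For a sheaf $G$, put
$$G_m=G|_{X_m},\qquad h_m(G,k)=h^0(G_m(k)).$$
Then $G_m$ has Hilbert polynomial $P_G^{(m)}$, and it is torsion-free if $G$ is. The next lemma is the inductive step in Mumford's regularity bound \cite[Lecture 14]{Mu}.

\begin{lemma}\label{lem-mumford}
Suppose $G_{m-1}$ is $\rho$-regular. Then $H^i(G_m(k))=0$ for $i\geq 2$ and $k\geq\rho-i$. For $k\geq\rho$, let $e_k$ be the codimension of the image of $H^0(G_m(k))$ in $H^0(G_{m-1}(k))$. Then
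\begin{align*}
e_k&=h^1(G_m(k-1))-h^1(G_m(k)),\\
h_m(G,k)-h_m(G,k-1)&=P_G^{(m-1)}(k)-e_k.
\end{align*}
If $e_k=0$, then $e_l=0$ for all $l\geq k$, and $G_m$ is $k$-regular.
\end{lemma}

Let $\fB$ be the class of nonzero torsion-free sheaves of rank at most $r$ with $\mu_{\max}\leq\mu$. The last part of the next lemma is a variant of an estimate used by Maruyama \cite{Ma}.

\begin{lemma}\label{lem-bounds}
The following hold for $G\in\fB$ and $0\leq m\leq n$.
\begin{enumerate}
\item The number $h_m(G,k)$ is bounded above in terms of $k$.
\item The regularity of $G_m$ is bounded above in terms of $P_G^{(m)}$.
\item Every nonempty subclass of $\fB$ has a member with largest reduced Hilbert polynomial.
\item Let $\Pi\in V$ have rational coefficients. There is an integer $k_0$, depending only on $\Pi$, such that $P_G\leq\Pi$ implies $h_m(G,k)\leq\Pi^{(m)}(k)$ for all $k\geq k_0$.
\end{enumerate}
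\end{lemma}

\begin{proof}
The Grauert--M\"ulich theorem \cite[\S 3.1]{HL}, applied to the Harder--Narasimhan factors, bounds $\mu_{\max}(G_1)$. So $h_1(G,k)=0$ for $k$ below a uniform bound. The inequality $h_m(G,k)\leq h_m(G,k-1)+h_{m-1}(G,k)$ now gives (1).

If $G_{m-1}$ is $\rho$-regular, then $h^1(G_m(\rho))=h_m(G,\rho)-P_G^{(m)}(\rho)$. From degree $\rho$ on, $h^1(G_m(k))$ decreases strictly until it vanishes. This proves (2) by induction on $m$. The same identity bounds $\chi_m(P_G)$ from above in terms of $P_G^{(m-1)}$, which proves (3).

For (4), choose $\eta>0$ so that $\eta\ZZ$ contains $\ZZ$ and the values of all $\Pi^{(m)}$ at integers. We claim that there is a $\rho_m$ such that every $G\in\fB$ with $P_G\leq\Pi$ satisfies one of the following:
\begin{enumerate}[label=(\alph*)]
\item $\Pi^{(m)}(k)-h_m(G,k)\geq\eta$ for all $k\geq\rho_m$;
\item $G_m$ is $\rho_m$-regular and $P_G^{(m)}=\Pi^{(m)}$.
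\end{enumerate}
This is clear for $m=0$. Assume it for $m-1$, and consider $\Pi^{(m)}(k)-h_m(G,k)$ for $k\geq\rho_{m-1}$. Its initial value is bounded below by (1). At each step it increases by at least $\eta$ in case (a), and by $e_k$ in case (b). Take $\rho_m$ large. Then either (a) holds for $m$, or we are in case (b) and $e_k=0$ for some $k\leq\rho_m$. In the latter event $G_m$ is $\rho_m$-regular, and $\Pi^{(m)}-P_G^{(m)}$ is a constant which is either zero or at least $\eta$.
\end{proof}

We need the theorems of Macaulay and Gotzmann only for subspaces of small codimension.

\begin{lemma}\label{lem-gotzmann}
Let $A$ be a $\rho$-regular sheaf, and let $U\subset H^0(A(k))$ have codimension $e$, where $k>\rho+e$. Then $S_1U\subset H^0(A(k+1))$ has codimension at most $e$. If equality holds, then the subsheaf $A'\subset A$ generated by $U$ has colength $e$, is $k$-regular, and satisfies $H^0(A'(k))=U$.
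\end{lemma}

\begin{proof}
The module $\bigoplus_{l\geq\rho}H^0(A(l))$ has generators in degree $\rho$ and relations in degree $\rho+1$. Its quotient by the submodule generated by $U$ has relations in degrees at most $k$, and has dimension $e<k-\rho$ in degree $k$. Macaulay's and Gotzmann's theorems for modules \cite[Theorem 4.2]{Ga} say that such a module has dimension at most $e$ in degree $k+1$, and that in case of equality it has dimension $e$ in all higher degrees. Then $A/A'$ has length $e$.

Since $A(\rho)$ is globally generated, the rank of $H^0(A(l))\to H^0((A/A')(l))$ increases strictly for $l\geq\rho$ until the map is onto. Hence $A'$ is $(\rho+e)$-regular, and $H^0(A'(k))$ has codimension $e$.
\end{proof}

\subsection{Bundles on a curve}
Let $W$ be a vector bundle on $C$. Its \emph{slopes} $w_i$ are those of its Harder--Narasimhan factors, each repeated according to rank. Let $W^{\geq t}$ be the step of the filtration with slopes at least $t$. Every homomorphism of bundles respects these subbundles. Writing $x_+=\max(x,0)$, put
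$$D_t(W)=\sum_i(w_i-t)_+=\int_t^\infty\rk W^{\geq s}\,ds=\max_{W'\subset W}(\deg W'-t\rk W').$$
These formulas give the following properties.
\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} If $0\to W'\to W\to W''$ is exact, then $D_t(W)\leq D_t(W')+D_t(W'')$.
\item\label{D2} $\sum_i(t-w_i)_+=D_t(W)-\deg W+t\rk W$.
\item\label{D3} $D_{t-s}(W)\leq D_t(W)+s\rk W$ for $s\geq 0$.
\end{enumerate}

Let $\cE$ be a flat family of torsion-free sheaves on $X$ over $C$. Then $\cE_m=\cE|_{X_m\times C}$ is torsion-free, hence flat over $C$, and $\deg R\pi_*\cE_m(k)=\gamma_\cE^{(m)}(k)$. The vector bundles $W_m(k)=\pi_*\cE_m(k)$ fit into exact sequences
\begin{equation}\label{eq-restriction}
0\to W_m(k-1)\to W_m(k)\to W_{m-1}(k).
\end{equation}
If $c\in C$ is very general and $E=\cE_c$, then the fiber of $W_m(k)$ at $c$ is $H^0(E_m(k))$.

\section{Extremal subsheaves}\label{sec-extremal}

In this section, we introduce the candidates for the extremal polynomials. We treat subsheaves of smaller rank and of full rank separately.

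\subsection{Subsheaves of smaller rank}
Assume for the moment that there are $\mu$-semistable sheaves of every rank less than $r$ with every determinant. Corollary \ref{cor-exist} will remove this assumption. Then $q$ exists by Lemma \ref{lem-bounds}(3). A subsheaf $G$ of rank less than $r$ of a stable sheaf has $\mu_{\max}(G)\leq\mu'$. Hence
\begin{equation}\label{eq-smallRank}
P_G\leq(\rk G)\,q.
\end{equation}
Among the $\mu$-semistable sheaves with reduced Hilbert polynomial $q$, fix one of smallest rank and call it $F_0$. By the maximality of $q$ and the minimality of the rank, $F_0$ is reflexive and Gieseker stable. The first part of the next lemma follows \cite[Proposition 4.4]{CH1}.

\begin{lemma}\label{lem-extension}
Let $Q$ be $\mu$-semistable of rank $r-\rk F_0$ and degree $d-\deg F_0$.
\begin{enumerate}
\item Every nonsplit extension $0\to F_0\to E\to Q\to 0$ is stable.
\item There is a subsheaf $Q_0\subset Q$, equal to $Q$ in codimension one, such that $\dim\Ext^1(Q',F_0)\geq 2$ for every $Q'\subset Q_0$ equal to $Q_0$ in codimension one.
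\end{enumerate}
\end{lemma}

\begin{proof}
(1) Otherwise $E$ has a $\mu$-stable quotient $T$ of slope less than $\mu$, hence at most $\mu'$. Since $\mu(Q)>\mu$, the map $F_0\to T$ is nonzero. Its image $I$ then has slope $\mu'$ and the same rank as $T$. The reduced Hilbert polynomials satisfy $q\leq p_I\leq p_T\leq q$. Thus $I=T$, and the Gieseker stability of $F_0$ makes $F_0\to T$ an isomorphism. This splits the extension.

(2) Let $Z$ be a general complete intersection of two divisors in $|aH|$, and put $Q_0=I_ZQ$. There is an exact sequence
$$\Ext^1(Q_0,F_0)\to\Ext^2(Q|_Z,F_0)\to\Ext^2(Q,F_0).$$
The equations of $Z$ form a regular sequence on $F_0$, so the middle term is $\Hom(Q|_Z,F_0|_Z(2a))$. Its dimension tends to infinity with $a$, because $\mathcal{H}om(Q,F_0)(a)$ is eventually globally generated and $h^0(\OO_Z(a))\to\infty$. So $\dim\Ext^1(Q_0,F_0)\geq 2$ for large $a$. Finally, $\Ext^1(Q_0/Q',F_0)=0$ because $F_0$ is reflexive. Hence $\Ext^1(Q_0,F_0)$ injects into $\Ext^1(Q',F_0)$.
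\end{proof}

\begin{corollary}\label{cor-exist}
There are $\mu$-semistable sheaves on $X$ of every positive rank $s$ with every determinant $L$.
\end{corollary}

\begin{proof}
We use induction on $s$, the case $s=1$ being clear. If $g=\gcd(s,\deg L/u)>1$, take a direct sum of $g$ sheaves of rank $s/g$ and degree $\deg L/g$ whose determinants have product $L$. If $g=1$, apply Lemma \ref{lem-extension} with $(r,d)=(s,\deg L)$ and $\det Q=L\otimes(\det F_0)^{-1}$.
\end{proof}

\subsection{Subsheaves of full rank}\label{ssec-fullRank}
On a general variety, the available subsheaves depend on congruences. Put $N=((rH^n)!)^n$. For integer-valued polynomials, write $R\equiv R'$ if $(R-R')/N$ is integer-valued.

Assume $M(P)$ is nonempty. For $1\leq j\leq n$, consider the pairs $F\subset E'$ such that $E'$ is stable,
$$P_{E'}^{(j)}=P^{(j)},\qquad P_{E'}\equiv P,$$
and the support of $E'/F$ has codimension exactly $j$. Let $\Pi_j$ be the largest value of $P_F$. It exists by Lemma \ref{lem-bounds}(3), and it depends only on $P^{(j)}$ and the congruence class of $P$. We use this meaning of $\Pi_j$ for general $X$, and return to \eqref{eq-gotzmann} in \S\ref{ssec-Pn}.

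If $Z$ is a subvariety of codimension $j$ and degree $u_j$, there is a nonzero map $E'\to\OO_Z(a)$ for large $a$. Considering its kernel, we find
$$\Pi_j^{(j)}=P^{(j)}-u_j.$$
In particular, $\Pi_n=P-1$. A subsheaf of slope $\mu$ of a stable sheaf has rank $r$. Together with \eqref{eq-smallRank}, this gives
\begin{equation}\label{eq-candidates}
rp_1\leq\max(rq,\Pi_1),\qquad rp_j\leq\Pi_j\quad(j\geq2).
\end{equation}

\section{Curves of extensions}\label{sec-curves}

In this section, we prove Theorem \ref{thm-curves} and show that equality holds in \eqref{eq-candidates}.

\subsection{Elementary modifications}
We first adjust Hilbert polynomials by modifications along linear sections.

\begin{lemma}\label{lem-modify}
Let $Q$ be a sheaf of dimension $y$ and multiplicity $e\leq rH^n$, and let $1\leq c\leq y$. Suppose $R\equiv P_Q$ and $\deg(R-P_Q)\leq y-c$. Then there are integers $a_i$ such that
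$$R=\prod_{i=c}^y(1-\nabla^i)^{a_i}\,P_Q.$$
If each of $\chi_{n-y+c}(R),\dots,\chi_n(R)$ is sufficiently negative in terms of $Q$ and its predecessors, then all $a_i\geq 1$. For any nonnegative exponents, the right-hand side is the Hilbert polynomial of a subsheaf $Q'\subset Q$ with $\dim Q/Q'\leq y-c$.
\end{lemma}

\begin{proof}
The polynomials $\nabla^iP_Q$ with $c\leq i\leq y$ span a subgroup of index $e^{y-c+1}$ in the integer-valued polynomials of degree at most $y-c$. This index divides $N$, so $R\in(1+\nabla^c\ZZ[\nabla])P_Q$. Modulo $\nabla^{y+1}$, the multiplicative group $1+\nabla^c\ZZ[\nabla]$ is generated by the elements $1-\nabla^i$ with $i\geq c$. This gives the exponents.

The number $\chi_{n-y+i}(R)+ea_i$ depends only on $Q$ and $a_c,\dots,a_{i-1}$, which proves the second assertion. For the third, multiplying a sheaf by the ideal of a general linear space of codimension $i$ applies $1-\nabla^i$ to its Hilbert polynomial.
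\end{proof}

\subsection{The curves}
The curves attached to subsheaves of full rank all come from one construction.

\begin{lemma}\label{lem-pencil}
Let $F\subset E'$ with $E'$ stable, and let $T$ be a sheaf with $P_F+P_T=P$. Suppose $\Hom(T,E'/F)$ has a two-dimensional subspace whose nonzero members are injective. Then there is a family over $\PP^1$ of stable extensions of $T$ by $F$, with class $P_F-P$.
\end{lemma}

\begin{proof}
Pulling back $E'\boxtimes\OO$ along $T\boxtimes\OO(-1)\to(E'/F)\boxtimes\OO$ gives
$$0\to F\boxtimes\OO\to\cE\to T\boxtimes\OO(-1)\to0.$$
The fibers are subsheaves of $E'$ of rank $r$ and degree $d$, so they are stable. The class is $-P_T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-curves}]
We construct a family for each of $\Pi_1,\dots,\Pi_n$ and $P_{F_0}$. This proves equality in \eqref{eq-candidates}, and with it the theorem.

\emph{The class $\Pi_j$ for $j<n$.} Choose a pair $F\subset E'$ attaining $\Pi_j$, depending only on $P^{(j)}$ and the congruence class of $P$. The quotient $Q=E'/F$ has dimension $n-j\geq1$ and multiplicity $u_j$. It is pure, since otherwise $F$ could be enlarged. Apply Lemma \ref{lem-modify} with $c=1$ and $R=P-\Pi_j$. Lowering $a_1$ by one, we obtain $Q'\subset Q$ such that $T=Q'(-1)$ has Hilbert polynomial $R$. Since $Q$ is pure of positive dimension, all nonzero members of a general pencil of linear forms give injections $T\to Q$. Now apply Lemma \ref{lem-pencil}.

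\emph{The class $\Pi_n$.} Fix a stable sheaf $E'$ in the congruence class of $P$. Apply Lemma \ref{lem-modify} with $Q=E'$, $c=2$ and $R=P$. The last modification has finite positive colength, so there is a stable sheaf $E^+$ with Hilbert polynomial $P+1$. Since $r\geq2$, there is a surjection $E^+\to\OO_x^{\oplus2}$ at a point $x$. Apply Lemma \ref{lem-pencil} to its kernel, with $T=\OO_x$.

\emph{The class $P_{F_0}$.} With the same $E'$, choose $Q$ and $Q_0$ as in Lemma \ref{lem-extension}, with $\det Q=\det E'\otimes(\det F_0)^{-1}$. The class $[Q_0]+[F_0]-[E']\in K_0(X)$ has rank zero and trivial determinant. Modulo $N\cdot K_0(X)$, it is therefore a sum of classes $[\OO_Z]$ of subvarieties of codimension at least two.

Take a $Z$ of largest dimension in this sum, and replace $Q_0$ by the kernel of a nonzero map $Q_0\to\OO_Z(a)$. This removes one copy of $[\OO_Z]$ and introduces only terms of smaller dimension. After finitely many steps, we reach $Q_1\subset Q_0$ with $P_{Q_1}\equiv P-P_{F_0}$. Lemma \ref{lem-modify} with $c=2$ gives $Q'\subset Q_1$ with $P_{Q'}=P-P_{F_0}$. By Lemma \ref{lem-extension}, a line in $\PP\Ext^1(Q',F_0)$ gives a family of stable sheaves
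$$0\to F_0\boxtimes\OO(1)\to\cE\to Q'\boxtimes\OO\to0.$$
Its class is $P_{F_0}$.

There are finitely many congruence classes, so the conditions imposed on $P$ hold whenever $P$ is sufficiently negative.
\end{proof}

\section{Hilbert functions of linear sections}\label{sec-hilbert}

A sheaf $E\in M(P)$ eventually has more sections than $\Pi_j$ predicts. In this section, we show that the opposite inequality holds in a suitable intermediate degree, on all linear sections of dimension greater than $j$ at once.

\subsection{Lifting subsheaves}
The next lemma lifts subsheaves from $X_m$ to $X$. It adapts the descent argument behind the Grauert--M\"ulich theorem \cite[\S 3.1]{HL}; compare also the crystallization principle for generic initial ideals \cite{Gr}.

\begin{lemma}\label{lem-lift}
Let $\cE$ be a flat family of torsion-free sheaves over $C$, and let $E=\cE_c$ be a very general member. Fix $1\leq m\leq n$ and $t\in\R$. Let $U(l)\subset H^0(E_m(l))$ be the fiber of $W_m(l)^{\geq t}$ at $c$. If $U(k+1)=S_1U(k)$, then the subsheaf of $E_m$ generated by $U(k)$ is $G_m$ for some $G\subset E$ that does not depend on the flag.
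\end{lemma}

Taking a constant family, we can apply the lemma to any torsion-free $E$ with $U(l)=H^0(E_m(l))$.

\begin{proof}
We may assume $m<n$. Let $\GG$ be the Grassmannian of linear spaces of codimension $n-m$ in the ambient space $\PP$. Let $I\subset X\times\GG$ be the incidence variety. The projection $f:I\to X$ is a Grassmann bundle. The sheaf $T_{I/X}\otimes f^*\OO(1)$ is a quotient of a sum of copies of the pullback of $\Omega_\PP(2)$, so it is globally generated. Each of its sections $\xi$ differentiates along the fibers of $f$, giving an $\OO_{X\times C}$-linear operator
$$\partial_\xi:f^*\cE(k)\to f^*\cE(k+1).$$

For $l=k,k+1$, let $\cW(l)$ be the direct image of $f^*\cE(l)$ on $\GG^\circ\times C$. Here $\GG^\circ\subset\GG$ is a dense open set. We take it small enough that $\cW(l)$ is locally free, commutes with restriction to each curve $\{\Lambda\}\times C$, and has a relative Harder--Narasimhan subbundle $\cW(l)^{\geq t}$.

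If $z$ is a local function on $\GG^\circ$, then
$$\partial_\xi(z\sigma)=z\,\partial_\xi\sigma+\xi(z)\sigma.$$
Multiplication by $\xi(z)$ is a homomorphism $\cW(k)\to\cW(k+1)$ defined along whole curves $\{\Lambda\}\times C$, so it respects the Harder--Narasimhan subbundles. Hence $\partial_\xi$ induces an $\OO_{\GG^\circ\times C}$-linear map
$$\cW(k)^{\geq t}\to\cW(k+1)/\cW(k+1)^{\geq t}.$$
Comparing slopes on each $\{\Lambda\}\times C$ shows that this map is zero.

Now restrict to $c$, and let $I^\circ$ be the part of $I$ over $\GG^\circ$. By hypothesis, after shrinking $\GG^\circ$, the bundles $\cW(k)^{\geq t}$ and $\cW(k+1)^{\geq t}$ generate the same subsheaf of $f^*E|_{I^\circ}$. By the previous paragraph, this subsheaf is preserved by all vector fields along the fibers of $f$. The same is true of its largest extension $\cG\subset f^*E$ to $I$.

Cover $I$ by charts $\operatorname{Spec}A[y_1,\dots,y_s]$ lying over open sets $\operatorname{Spec}A\subset X$. If $E$ corresponds to the $A$-module $M$, then $\cG$ corresponds to a submodule of $M[y_1,\dots,y_s]$ preserved by all $\partial/\partial y_i$. In characteristic zero, such a submodule is $M'[y_1,\dots,y_s]$ for a unique $M'\subset M$. The fibers of $f$ are irreducible, so these modules glue to a subsheaf $G\subset E$ with $f^*G=\cG$. Restricting to a general $\Lambda$ proves the lemma.
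\end{proof}

\subsection{Base degrees}
The following definition lists what we need in order to start the $j$th step of the induction in \S\ref{sec-ample}.

\begin{definition}\label{def-base}
Let $1\leq j<n$, and let $\Pi$ be an integer-valued polynomial with $\Pi^{(j)}=P^{(j)}-u_j$. An integer $b$ is a \emph{base degree} for $E\in M(P)$ and $\Pi$ if it has the following properties.
\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} For every $E'\in M(P)$, the sheaf $E'_j$ is $(b-2u_j)$-regular.
\item\label{B2} We have $h_m(E,b)\leq\Pi^{(m)}(b)$ for all $m>j$.
\item\label{B3} If $k>b-u_j$, then $E|_Y(k)$ has no higher cohomology for all hyperplane sections $Y$ of $X_{j+1}$ outside a set of codimension two.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop-base}
Fix $j$, $P^{(j)}$ and $\Pi$ as in Definition \ref{def-base}, and fix an integer $k_0$. Suppose $\chi_{j+1}$ is sufficiently negative in terms of these data. Let $E\in M(P)$, and assume that $P_G\leq\Pi$ for every $G\subset E$ such that the support of $E/G$ has codimension $j$. Then there is a base degree $b\geq k_0$ for $E$ and $\Pi$, and $b$ is bounded above in terms of $P^{(j+1)}$.
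\end{proposition}

\begin{proof}
Write $v=u_j$. By Lemma \ref{lem-bounds}(2), there is a $\rho$ depending only on $P^{(j)}$ such that $E'_j$ is $\rho$-regular for all $E'\in M(P)$. Increase $k_0$ so that $k_0>\rho+v$ and Lemma \ref{lem-bounds}(4) holds for $\Pi$. For $k\geq\rho$, let $U_k$ be the image of $H^0(E_{j+1}(k))$ in $H^0(E_j(k))$, and let $e_k$ be its codimension. By Lemma \ref{lem-mumford},
$$\sum_{k>\rho}e_k=h^1(E_{j+1}(\rho))\geq-P^{(j+1)}(\rho),\qquad e_k\leq P^{(j)}(k).$$
Let $\kappa$ be the largest $k$ with $e_k\neq0$. It tends to infinity as $\chi_{j+1}\to-\infty$, uniformly in $E$. It is bounded above in terms of $P^{(j+1)}$, and $E_{j+1}$ is $(\kappa+1)$-regular. We will take $b=\kappa\pm v$, so only \ref{B2} and \ref{B3} need proof.

Put $\delta_m(k)=\Pi^{(m)}(k)-h_m(E,k)$. For $k\geq k_0$, we have
\begin{align}
\delta_{j+1}(k)-\delta_{j+1}(k-1)&=e_k-v,\label{eq-first}\\
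\delta_m(k)-\delta_m(k-1)&\geq\delta_{m-1}(k)\qquad(m>j+1).\label{eq-higher}
\end{align}
Equality holds in \eqref{eq-higher} exactly when $H^0(E_m(k))\to H^0(E_{m-1}(k))$ is onto.

\emph{Step 1: small values of $e_k$.} Suppose $k\geq k_0$ and $0<e_k\leq v$. Since $S_1U_k\subset U_{k+1}$, Lemma \ref{lem-gotzmann} gives $e_{k+1}\leq e_k$.

Suppose equality holds. Then $U_{k+1}=S_1U_k$, and therefore
\begin{equation}\label{eq-generated}
H^0(E_{j+1}(k+1))=S_1H^0(E_{j+1}(k)).
\end{equation}
By Lemma \ref{lem-lift}, there is a subsheaf $G\subset E$ such that $H^0(E_{j+1}(k))$ generates $G_{j+1}$. Then $U_k$ generates $G_j$, which has colength $e_k$ by Lemma \ref{lem-gotzmann}. So $E/G$ has support of codimension $j$ and multiplicity $e_k$. By the definition of $u_j$, this forces $e_k=v$.

Moreover, $G_j$ is $k$-regular and $H^0(G_{j+1}(k))\to H^0(G_j(k))$ is onto. By Lemma \ref{lem-mumford}, the torsion-free sheaf $G_{j+1}$ is $k$-regular, and so is its restriction to any hyperplane section $Y$. Outside a set of codimension two, $Y$ contains no curve in the support of $E_{j+1}/G_{j+1}$. For such $Y$, the map $G|_Y\to E|_Y$ has kernel and cokernel of finite length. Hence
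\begin{equation}\label{eq-vanishing}
H^i(E|_Y(l))=0\qquad\text{for } i>0 \text{ and } l\geq k.
\end{equation}

In summary, once $e_k\leq v$, the sequence is nonincreasing. It decreases strictly while it lies strictly between $0$ and $v$. Thus $e_k\geq v$ for $k_0\leq k\leq\kappa-v+1$.

\emph{Step 2: there is a $k_1\geq k_0$, depending only on the fixed data, such that $\delta_m\geq0$ on $[k_1,\kappa-v]$ for all $m>j$.} We use induction on $m$. Suppose $\delta_i\geq0$ on $[k',\kappa-v]$ for $j<i<m$, where $k'\geq k_0$. By \eqref{eq-first}, \eqref{eq-higher} and Step 1, the function $\delta_m$ is nondecreasing on this interval. It takes integer values, and $\delta_m(k')$ is bounded below by Lemma \ref{lem-bounds}(1). If $\delta_m$ stays negative for more than a bounded number of steps, it is therefore constant and negative on a subinterval $[k-n,k+1]$. We show that this cannot happen.

If $j+1<i\leq m$ and $\delta_i$ is constant on a subinterval $[a,k+1]$, then \eqref{eq-higher} shows that $\delta_{i-1}=0$ on $[a+1,k+1]$. It also shows that restriction of sections from $X_i$ to $X_{i-1}$ is onto in these degrees. Descending from $i=m$, we find that all the restriction maps from $X_m$ down to $X_{j+1}$ are onto in degree $k$, and that $\delta_{j+1}$ is constant on $[k-1,k+1]$.

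Thus $e_k=e_{k+1}=v$, and \eqref{eq-generated} holds. Using the surjectivity to ascend the flag, we get $H^0(E_m(k+1))=S_1H^0(E_m(k))$. By Lemma \ref{lem-lift}, the space $H^0(E_m(k))$ generates $G_m$ for some $G\subset E$. The sheaf $G_j$ is generated by $U_k$ and has colength $v$. So the support of $E/G$ has codimension $j$, and $P_G\leq\Pi$. Lemma \ref{lem-bounds}(4) gives
$$h_m(E,k)=h_m(G,k)\leq\Pi^{(m)}(k).$$
This contradicts $\delta_m(k)<0$.

\emph{Step 3: the choice of $b$.} First suppose $e_{\kappa-2v}\leq v$. Then $e_{\kappa-2v}=e_{\kappa-2v+1}=v$ by Step 1. Take $b=\kappa-v$. Step 2 gives \ref{B2}, and \eqref{eq-vanishing} gives \ref{B3}.

Otherwise, $e_k>v$ for $k_0\leq k\leq\kappa-2v$. By \eqref{eq-first}, we have $\delta_{j+1}(\kappa-2v)\geq\kappa-2v-k_1$, and $\delta_{j+1}$ drops by at most $v$ at each later step. Since $\kappa$ is large, $\delta_{j+1}\geq0$ on $[k_1,\kappa+v]$. By \eqref{eq-higher}, the same holds for every $\delta_m$ with $m>j$. So $b=\kappa+v$ satisfies \ref{B2}. It satisfies \ref{B3} because every hyperplane section of $E_{j+1}$ is $(\kappa+1)$-regular.
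\end{proof}

\section{The ample cone}\label{sec-ample}

\subsection{The inequalities}
We now show that base degrees force the required inequalities. The use of Harder--Narasimhan filtrations of direct images to prove inequalities for a fibration goes back to Xiao \cite{Xi}. The inequality $s_1\geq0$ below refines a Bogomolov inequality on the surface $X_1\times C$; compare Moriwaki \cite{Mo}.

\begin{proposition}\label{prop-positivity}
Let $\Pi_1,\dots,\Pi_n$ be any integer-valued polynomials with $\Pi_j^{(j)}=P^{(j)}-u_j$. Put $\Phi_1=\max(rq,\Pi_1)$, and put $\Phi_j=\Pi_j$ for $j\geq2$. There is an integer $b_0$, depending only on $\Pi_1$, with the following property.

Suppose every $E\in M(P)$ has base degrees $b_j$ for $\Pi_j$ with $b_j\geq b_{j-1}+u_j$, for $1\leq j<n$. Then every family $\cE$ of sheaves in $M(P)$ over a smooth projective curve satisfies
$$\gamma_\cE\in\R P+\R_{\geq0}\Phi_1+\dots+\R_{\geq0}\Phi_n.$$
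\end{proposition}

\begin{proof}
By \eqref{eq-smallRank} and Lemma \ref{lem-bounds}(4), we can choose $b_0$ so that
\begin{equation}\label{eq-b0}
h_m(G,k)\leq\frac{\rk G}{r}\,\Phi_1^{(m)}(k)\qquad\text{and}\qquad\Pi_1^{(m)}(k)\leq\Phi_1^{(m)}(k)
\end{equation}
for all $m$, all $k\geq b_0$, and all subsheaves $G$ of rank less than $r$ of stable sheaves. The differences $\epsilon_j=P^{(j)}-\Phi_j^{(j)}$ are constants, with $0<\epsilon_j\leq u_j$.

Write $\gamma=\gamma_\cE$. Let $E$ be a very general member of $\cE$, with base degrees $b_j$. For $0\leq j\leq n$, we construct a real number $t_j$ and a nonnegative combination $\Gamma_j$ of $\Phi_1,\dots,\Phi_n$ such that
\begin{align}
\gamma^{(j)}&=t_jP^{(j)}+\Gamma_j^{(j)},\label{eq-class}\\
D_{t_j}(W_m(k))&\leq\Gamma_j^{(m)}(k)\qquad\text{for } j<m\leq n \text{ and } k\geq b_j.\label{eq-bound}
\end{align}
For $j=n$, equation \eqref{eq-class} is the proposition.

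\emph{Step 1: the case $j=0$.} Over the generic point of $X$, the family $\cE$ is a vector bundle on a curve. Extend the part with slopes at least $s$ to a saturated subsheaf $\cG^s\subset\cE$, of rank $r_s$. Let $t_0$ be the smallest slope, so that $r_s<r$ for $s>t_0$. Put
$$A=\int_{t_0}^\infty r_s\,ds,\qquad\Gamma_0=\frac Ar\,\Phi_1.$$
For general $x\in X$, the bundle $\cE|_{\{x\}\times C}$ has degree $rt_0+A$. This gives \eqref{eq-class}.

The map $\pi^*W_m(k)^{\geq s}\to(\cE/\cG^s)_m(k)$ vanishes on $\{x\}\times C$ for general $x\in X_m$, by comparison of slopes. Its target is torsion-free, so the map is zero. Hence $W_m(k)^{\geq s}\subset\pi_*\cG^s_m(k)$. By \eqref{eq-b0}, its rank is at most $r_s\Phi_1^{(m)}(k)/r$ when $s>t_0$ and $k\geq b_0$. Integrating over $s$ gives \eqref{eq-bound}.

For the remaining steps, let $j\geq1$ and assume \eqref{eq-class} and \eqref{eq-bound} for $j-1$.

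\emph{Step 2: if $j<n$ and $k>b_j-u_j$, then $R^i\pi_*\cE_j(k)=0$ for $i>0$.} Let $\GG$ be the Grassmannian of linear spaces of codimension $n-j$. Let $Z\subset\GG\times C$ be the constructible set of pairs $(\Lambda,c)$ such that $\cE_c|_{X\cap\Lambda}(k)$ has higher cohomology. No fiber $Z_c$ is dense in $\GG$, by \ref{B1}.

For very general $c$, the fiber $Z_c$ has codimension at least two. Otherwise it contains a dense open subset of a divisor in $\GG$. This divisor is ample, so it meets the projective space of hyperplane sections of a general $X_{j+1}$ in a hypersurface. By Kleiman transversality, the general points of that hypersurface lie in $Z_c$. This contradicts \ref{B3}.

Thus $\dim Z<\dim\GG$. For general $X_j$, no fiber of the flat family $\cE_j(k)$ has higher cohomology, and the claim follows.

\emph{Step 3: the $j$th inequality.} By \eqref{eq-class} for $j-1$, there is a real number $s_j$ with
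$$\gamma^{(j)}=t_{j-1}P^{(j)}+\Gamma_{j-1}^{(j)}-s_j\epsilon_j.$$
Put $t_j=t_{j-1}-s_j$ and $\Gamma_j=\Gamma_{j-1}+s_j\Phi_j$. Then \eqref{eq-class} holds for $j$.

Let $k>b_j-u_j$ if $j<n$, and let $k\gg0$ if $j=n$. By Step 2 or Serre vanishing, $W_j(k)$ has degree $\gamma^{(j)}(k)$ and rank $P^{(j)}(k)$. By \ref{D2} and \eqref{eq-bound} for $j-1$, its slopes satisfy
\begin{equation}\label{eq-negative}
\sum_i(t_{j-1}-w_i)_+\leq\Gamma_{j-1}^{(j)}(k)-\gamma^{(j)}(k)+t_{j-1}P^{(j)}(k)=s_j\epsilon_j.
\end{equation}
Hence $s_j\geq0$. This finishes the proof if $j=n$, so assume $j<n$.

\emph{Step 4: for $k\geq b_j$, all slopes of $W_j(k)$ are at least $t_j$.} For $k>b_j-u_j$, let $\nu_k$ be the number of slopes less than $t_j$. Each of them contributes more than $s_j$ to the sum in \eqref{eq-negative}. Since $\epsilon_j\leq u_j$, we get $\nu_k<u_j$.

The number $\nu_k$ is the codimension in $H^0(E_j(k))$ of the fiber $U(k)$ of $W_j(k)^{\geq t_j}$. We have $S_1U(k)\subset U(k+1)$. By \ref{B1}, Lemma \ref{lem-gotzmann} applies and gives $\nu_{k+1}\leq\nu_k$. Suppose $\nu_{k+1}=\nu_k>0$. Then Lemmas \ref{lem-gotzmann} and \ref{lem-lift} produce a quotient of $E$ with support of codimension $j$ and multiplicity $\nu_k<u_j$, which is impossible. So $\nu_k$ decreases strictly until it vanishes, and $\nu_k=0$ for $k\geq b_j$.

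\emph{Step 5: propagation.} By Step 4, for $k\geq b_j$ we have
$$D_{t_j}(W_j(k))=\gamma^{(j)}(k)-t_jP^{(j)}(k)=\Gamma_j^{(j)}(k).$$
For $m>j$, property \ref{D3}, the inductive hypothesis, \ref{B2} and \eqref{eq-b0} give
$$D_{t_j}(W_m(b_j))\leq\Gamma_{j-1}^{(m)}(b_j)+s_jh_m(E,b_j)\leq\Gamma_j^{(m)}(b_j).$$
Finally, apply \ref{D1} to \eqref{eq-restriction}. By induction on $m>j$ and $k>b_j$,
$$D_{t_j}(W_m(k))\leq\Gamma_j^{(m)}(k-1)+\Gamma_j^{(m-1)}(k)=\Gamma_j^{(m)}(k).$$
This is \eqref{eq-bound} for $j$.
\end{proof}

\subsection{The ample cone, general case}

\begin{proof}[Proof of Theorem \ref{thm-positivity}]
Take the polynomials $\Pi_j$ of \S\ref{ssec-fullRank}. Given $P^{(j)}$, there are finitely many possibilities for $\Pi_j$. By its definition, $\Pi_j$ satisfies the hypothesis of Proposition \ref{prop-base} for every $E\in M(P)$.

Apply that proposition for $j=1,\dots,n-1$ in turn. Since $b_{j-1}$ is bounded above in terms of $P^{(j)}$, we can arrange $b_j\geq b_{j-1}+u_j$ by taking $\chi_{j+1}$ sufficiently negative in terms of $P^{(j)}$. So Proposition \ref{prop-positivity} applies. We showed in \S\ref{sec-curves} that equality holds in \eqref{eq-candidates}, so $\Phi_j=rp_j$.
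\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
All sheaves in $M(P)$ are stable, and a smooth complex curve has trivial Brauer group. Hence every map from a smooth projective curve to $M(P)$ comes from a family. Theorems \ref{thm-curves} and \ref{thm-positivity} now give the description of the nef classes.

The curves in Theorem \ref{thm-curves} are nonconstant, since their classes are nonzero modulo $P$. So an ample class is positive on each $p_j$. Conversely, suppose $\theta(p_j)>0$ for all $j$, and choose $\theta_0$ with $\lambda(\theta_0)$ ample. For small $\epsilon>0$, the class $\lambda(\theta-\epsilon\theta_0)$ is nef. Therefore $\lambda(\theta)$ is ample.
\end{proof}

\subsection{The ample cone, projective space}\label{ssec-Pn}
Let $X=\PP^n$, so that all $u_j=1$. Let $\Pi_j$ be as in \eqref{eq-gotzmann}, and put $b_j=g_j-2$. Then
$$\Pi_j^{(j)}=P^{(j)}-1,\qquad P^{(j+1)}(k)-\Pi_j^{(j+1)}(k)=k-b_j.$$
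In place of Lemma \ref{lem-modify}, we use the following construction. It imitates that of the lexicographic point of a Hilbert scheme.

\begin{lemma}\label{lem-chain}
Let $A_1\subset A^0$ be sheaves with $A^0/A_1\cong\OO_{L_1}(1-g_0)$, where $L_1$ is a hyperplane. Let $g_0\leq g_1\leq\dots\leq g_{n-1}$, and choose linear spaces $L_1\supset\dots\supset L_{n-1}$ with $L_j$ of codimension $j$. Then there is a chain
$$A_1\subset\dots\subset A_{n-1}\subset A^{n-1}\subset\dots\subset A^0$$
with $A^j/A_j\cong\OO_{L_j}(1-g_j)$ and $A^{j-1}/A_j\cong\OO_{L_j}(1-g_{j-1})$ for $1\leq j<n$. The Hilbert polynomials are
$$P_{A_j}=P_{A_1}+\sum_{i<j}P_{\OO_{L_i}(-g_i)},\qquad P_{A^{n-1}}=P_{A_1}+\sum_{i<n}P_{\OO_{L_i}(-g_i)}+1.$$
\end{lemma}

\begin{proof}
Given $A_j\subset A^{j-1}$, let $A^j$ be the preimage of a subsheaf $\OO_{L_j}(1-g_j)$ of $A^{j-1}/A_j$. If $j<n-1$, let $A_{j+1}$ be the kernel of $A^j\to\OO_{L_{j+1}}(1-g_j)$.
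\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-Pn}]
\emph{The inequalities.} We show that $b_j$ is a base degree for $\Pi_j$ and every $E\in M(P)$. Use the notation $\delta_m$ and $e_k$ from the proof of Proposition \ref{prop-base}, with $\Pi=\Pi_j$.

Suppose there is an $a\leq b_j$ such that $E_j$ is $(a+1)$-regular and $\delta_m(a)\geq0$ for all $m>j$. Let $a<k\leq b_j$. If $e_k\geq1$, then $\delta_{j+1}(k)\geq\delta_{j+1}(k-1)$. If $e_k=0$, then $E_{j+1}$ is $k$-regular and $\delta_{j+1}(k)=b_j-k$. Hence $\delta_{j+1}\geq0$ on $[a,b_j]$, and \eqref{eq-higher} gives the same for all $\delta_m$ with $m>j$. This proves \ref{B2}. In particular, $h_{j+1}(E,b_j)\leq P^{(j+1)}(b_j)$. By Lemma \ref{lem-mumford}, this forces $H^1(E_{j+1}(b_j))=0$. So $E_{j+1}$ is $(b_j+1)$-regular, which gives \ref{B3}.

For $j=1$, Proposition \ref{prop-base} provides such an $a$ when $g_1$ is large. Indeed, a base degree $a$ satisfies $P^{(2)}(a)\leq h_2(E,a)\leq\Pi_1^{(2)}(a)$, so $a\leq b_1$. For $j>1$ we can take $a=b_{j-1}$, because
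$$\Pi_j^{(m)}(b_{j-1})-\Pi_{j-1}^{(m)}(b_{j-1})=\chi(\OO_{\PP^{m-j+1}}(-2))=0\qquad(m>j).$$
For large $K$, the integer $b_1$ is large and $b_j\geq b_{j-1}+3$. So \ref{B1} also holds, and Proposition \ref{prop-positivity} applies.

\emph{Curves of class $\Pi_j$.} Fix $A_1\subset E'$ attaining $\Pi_1$. The quotient is pure of multiplicity one, so it is a torsion-free sheaf of rank one on a hyperplane $L_1$. Let $A^0$ be the preimage of a subsheaf $\OO_{L_1}(1-g_0)$, and take $K>g_0$. Lemma \ref{lem-chain} gives $A^{n-1}\in M(P)$, with subsheaves $A_j$ of Hilbert polynomial $\Pi_j$.

For $j<n$, we have $g_j>g_{j-1}$, so there is a pencil of injections $A^j/A_j\to A^{j-1}/A_j$. Restrict it to $T=A^{n-1}/A_j$ and apply Lemma \ref{lem-pencil}. Lowering $g_{n-1}$ by one gives a stable sheaf with Hilbert polynomial $P+1$. This yields a curve of class $\Pi_n$, as in \S\ref{sec-curves}.

\emph{A curve of class $P_{F_0}$.} Fix $Q_0$ as in Lemma \ref{lem-extension}. It suffices to find a subsheaf of $Q_0$ with Hilbert polynomial $P-P_{F_0}$. Let $A_1'$ be the kernel of a nonzero map $Q_0\to\OO_{L_1}(a)$, and write
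$$P-P_{F_0}=P_{A_1'}+\sum_{i<n}P_{\OO_{L_i}(-g_i')}+1.$$
By Lemma \ref{lem-chain}, it is enough to show that $g_1'$ is large and that the $g_j'$ increase. Comparing the coordinate $\chi_{j+1}$ in this expansion and in \eqref{eq-gotzmann}, we see that
$$g_j'-g_j+\sum_{i<j}\Big(\chi(\OO_{\PP^{j+1-i}}(-g_i))-\chi(\OO_{\PP^{j+1-i}}(-g_i'))\Big)$$
does not depend on $P$.

We claim that $|g_j'-g_j|\leq K_jg_1\cdots g_{j-1}$, with constants $K_j$ independent of $K$ once $K$ is large. If this holds for $i<j$, then $|g_i'-g_i|\leq g_i/2$. The $i$th summand is then at most a constant times
$$g_i^{\,j-i}\,g_1\cdots g_{i-1}\leq g_1\cdots g_{j-1}$$
in absolute value, and the claim follows. For large $K$ we conclude that $g_j/2\leq g_j'\leq2g_j$ for all $j$, which suffices.

The theorem now follows as in the proof of Theorem \ref{thm-main}.
\end{proof}

\begin{remark}\label{rem-P3}
On $\PP^3$, Riemann--Roch gives
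$$g_1=c_2+O(1),\qquad g_2=\tfrac12(c_2^2-c_3)+O(c_2).$$
This yields the range stated in the introduction. The case $j=1$ of the first part of the proof uses only that $g_1$ is large. It shows that every stable sheaf with large $c_2$ satisfies $P(b_1)\leq h^0(E(b_1))\leq\Pi_2(b_1)$. Thus $g_2\geq g_1$, and $c_3\leq c_2^2+O(c_2)$.
\end{remark}

\begin{example}\label{ex-degreeOne}
Let $X=\PP^n$ and $d=1$, so that $\mu'=0$. A $\mu$-semistable sheaf of slope zero has $\ch_2\leq0$ by Bogomolov's inequality. If equality holds, its reflexive hull is trivial, by \cite[Theorem 2]{Si} and the simple connectedness of $\PP^n$. Hence $q=P_\OO$ and $\Pi_1\leq rP_\OO$.

For large $e$, choose $r$ independent elements of $\Ext^1(\OO_{L_1}(-e),\OO)=H^0(\OO_{L_1}(e+1))$. They define a torsion-free extension of $\OO_{L_1}(-e)$ by $\OO^{\oplus r}$. A $\mu$-stable quotient of slope at most zero would have a nonzero section, so it would be $\OO$. It would then give a linear relation among the chosen elements. So the extension is stable, and $\Pi_1=rP_\OO$.

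On $\PP^3$, we find $g_1=c_2$ and $g_2=c_2+\frac12(c_2^2-c_3)$. Modulo $P$ and up to positive factors, the three extremal classes are $P_\OO$, $-P_{\OO_\ell(1-g_2)}$ and $-1$. On $\PP^2$, we recover Yoshioka's cone \cite{Y} for large $c_2$.
\end{example}

\end{document}
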